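\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath}

\newcommand{\segment}[2]{\subsection{#2}\label{#1}}
\newcommand{\ssegment}[2]{\subsubsection{#2}\label{#1}}

\theoremstyle{definition}
\newtheorem{sthm}[subsection]{Theorem}
\newtheorem{ssthm}[subsubsection]{Theorem}
\newtheorem{sprop}[subsection]{Proposition}
\newtheorem{slm}[subsection]{Lemma}
\newtheorem{scor}[subsection]{Corollary}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Xx}{\mathcal{X}}
\newcommand{\Yy}{\mathcal{Y}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\al}{\alpha}
\newcommand{\thet}{\vartheta}
\newcommand{\one}{\mathbf{1}}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\Conf}{\operatorname{Conf}}
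\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\Aug}{\operatorname{Aug}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\md}{\operatorname{mod}}

\title[Group-like zero-cycles on curves]{Group-like zero-cycles and the reconstruction of a curve from its Chow motive}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We show that a curve of genus $g$ with more than $2g$ moduli, over any field of characteristic zero, is the spectrum of its Chow motive: every algebra homomorphism from its motive to that of a smooth projective variety comes from a unique morphism of varieties. This can fail with exactly $2g$ moduli. We deduce it from a theorem which detects the number of points needed to support a zero-cycle by the vanishing of its powers on configuration spaces.
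\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\setcounter{section}{-1}

%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%

\segment{i1}{}
Let $X$ be a smooth projective geometrically connected curve of genus $g\ge 2$ over a field $k$ of characteristic zero. Chow groups and motives will always have rational coefficients. The class $z$ of a rational point has degree one, and satisfies
\[
\tag{*}
z\times z=\Delta_*z \quad\text{in } \CH_0(X\times X).
\]
We call a class with these two properties \emph{group-like}. The diagonal makes the Chow motive $h(X)$ into a commutative algebra, and a group-like class is the same thing as an algebra homomorphism $h(X)\to\one$. In analogy with Grothendieck's section conjecture, one may ask whether every such homomorphism comes from a rational point.

Augmentations of motivic algebras \cite{DCS1, Iwanari} have been studied as substitutes for points mainly over number fields. Dan-Cohen and Schlank \cite{DCS2} show that the algebra structure recovers the morphisms between finite \'etale schemes, but do not expect a similar result in positive dimension. Betts and Dan-Cohen \cite{BDC} expect a curve to have many more augmentations than points. Indeed, the difference of the two sides of (*) lies in the Albanese kernel, so the Bloch--Beilinson conjecture predicts that over a number field (*) is no condition at all.

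Over larger fields it is a real condition. Green and Griffiths \cite{GG} proved that $K_X/(2g-2)$ is not group-like on a very general complex curve of genus at least $4$. This is the nonvanishing of the Faber--Pandharipande cycle. Yin \cite{Yin} gave a proof in all characteristics, and an analogous cycle on $X^n$ is treated in \cite{nfold}. The cycles $z\times z-\Delta_*z$ for other classes $z$ are studied by Qiu \cite{Qiu}. To our knowledge, the solutions of (*) had not been determined for any curve of genus at least $2$ over an algebraically closed field of characteristic zero.

\segment{i2}{}
We define the \emph{number of moduli} $\md(X)$ to be the transcendence degree over $\QQ$ of the residue field of the point $[X]\in M_g$. It is unchanged by extension of $k$, and equals $3g-3$ for a very general complex curve. We answer the question above for all curves with more than $2g$ moduli.

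\begin{ssthm}[Reconstruction, preliminary version]
\label{recprelim}
If $\md(X)>2g$, then every group-like class in $\CH_0(X)$ is the class of a unique point of $X(k)$.
\end{ssthm}

\noindent
The full statement, theorem \ref{rec}, allows points with values in any smooth projective variety. No hypothesis is made on $k$, which may be algebraically closed. The theorem applies, for instance, to very general curves and to very general trigonal curves of genus at least $4$.

\segment{i3}{Supports}
Let $\Conf_n(X)\subset X^n$ be the complement of the diagonals. Equation (*) implies that $z\times z$ vanishes on $\Conf_2(X)$. More generally, suppose $k$ algebraically closed, and say that $z\in \CH_0(X)$ is \emph{supported on fewer than $n$ points} if it lies in the $\QQ$-span of the classes of $n-1$ points. Then $z^{\times n}$ vanishes on $\Conf_n(X)$, by the pigeonhole principle. Most of our work goes into the converse.

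\begin{sthm}[Support]
\label{supp}
Let $k$ be algebraically closed of characteristic zero, let $n\ge2$, and suppose that
\[
\md(X)\ge 2g+2n-3 .
\]
Then a class $z\in\CH_0(X)$, of any degree, is supported on fewer than $n$ points if and only if $z^{\times n}=0$ in $\CH_0(\Conf_n(X))$.
\end{sthm}

For a very general curve the hypothesis reads $g\ge 2n$. The theorem of Green--Griffiths is recovered by taking $n=2$ and $z=K_X$ (segment \ref{last}). Taking $z$ of degree zero instead, we obtain information about a locus in the Jacobian. Its dimension was studied by Voisin \cite{VoisinGon} for very general abelian varieties; here we also control its isolated points.

\begin{scor}[Pontryagin powers]
\label{pont}
Under the hypotheses of theorem \ref{supp}, let $\xi$ be a point of the Jacobian $J$ such that $(\{\xi\}-\{0\})^{*n}=0$ in $\CH_0(J)$. Then $\xi$ is supported on fewer than $n$ points. In particular, if $n=2$ then $\xi$ is torsion.
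\end{scor}

\segment{i4}{}
The bound on the number of moduli is close to optimal. Theorem \ref{recprelim} fails for certain curves with $2g$ moduli in genus $3$, $4$ and $6$. For every $n$ and all large $g$, theorem \ref{supp} fails for certain curves with $2g+2n-5$ moduli. These examples are given in section \ref{few}. We do not decide the remaining value $2g+2n-4$ in general, and we prove nothing about curves defined over number fields.

\segment{i5}{Outline of the proof}
We spread out $(X,z)$ over a complex variety $B$ of dimension $2g+2n-3$. Following Green--Griffiths, we evaluate the infinitesimal invariant of Mumford \cite{Mumford} and Voisin \cite{Voisin94} on combinations of Schiffer variations (see also Collino--Pirola \cite{CP}). Since $z$ is unknown, we cannot compute this invariant. Instead, we read its vanishing as the failure of an interpolation problem for sections of $K_X\oplus K_X^2$. The failure is always caused by a line subbundle, which is the graph of a meromorphic differential $\thet$. Away from fewer than $n$ points, the residue divisor of $\thet$ is $z$ (theorem \ref{interp}).

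We then show that the periods of $\thet$ are constant along a foliation of $B$ of codimension less than $n$ (theorem \ref{rank}). An argument of Ax--Schanuel type, due to Bl\'azquez-Sanz, Casale, Freitag and Nagloo \cite{BCFN}, forces the residue divisor to vanish in $\Pic(X)\otimes\CC$ (theorem \ref{residue}).

The result should be compared with Hain's proof of the section conjecture for the generic curve \cite{Hain}; see also Luo--Watanabe \cite{LW}. That proof computes with the mapping class group, over the function field of the moduli space itself. Our class $z$ may be defined over any extension of the field of moduli, so we have no such description of the fundamental group of $B$.

%%%%%%%%%%%%%%%%%%%%
\section{Curves with few moduli}
\label{few}
%%%%%%%%%%%%%%%%%%%%

In this section $k$ is algebraically closed of characteristic zero, and the examples are over $\CC$.

\begin{slm}
\label{moduli}
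\leavevmode
\begin{enumerate}
\item If $X$ has gonality at most $n$, then $\md(X)\le 2g+2n-5$.
\item If two distinct points have the same class in $\CH_0(X)$, then $\md(X)\le 2g-1$.
\item If $K_X$ lies in the $\QQ$-span of the classes of $e$ points, then $\md(X)\le 2g-2+e$.
\end{enumerate}
\end{slm}

\begin{proof}
A cover of $\PP^1$ with $r$ branch points has at most $r-3$ moduli. In case (1), the Riemann--Hurwitz formula gives $r\le 2g+2n-2$. In case (2) there is a cover totally ramified over $0$ and $\infty$, so $r\le 2g+2$. For (3), the strata of meromorphic pluricanonical forms with $e$ zeros and poles have dimension at most $2g-1+e$ \cite[Theorem 1.1]{BCGGM}, and rescaling the form accounts for one dimension.
\end{proof}

\segment{diag}{}
If $z\times z$ vanishes on $\Conf_2(X)$, then $z\times z=\Delta_*z'$ for some $z'$, and projecting to a factor gives $z'=\deg(z)\,z$. So a class of degree one is group-like if and only if its square vanishes on $\Conf_2(X)$.

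\begin{sprop}
\label{ex1}
For $g=3,4,6$ there is a curve with $2g$ moduli on which $K_X/(2g-2)$ is group-like, but is not the class of a point.
\end{sprop}

\begin{proof}
Take a very general plane quartic, a very general canonical curve of genus $4$ on a quadric cone, or a very general plane quintic. These have $6$, $8$ and $12$ moduli. In each case $X$ lies on a smooth rational surface $\Sigma$, namely the plane or the resolved cone. We have $X^2\neq0$, and every divisor class on $\Sigma$ restricts to a rational multiple of $K_X$.

The diagonal of $\Sigma$ is a combination of $\mathrm{pt}\times\Sigma$, $\Sigma\times\mathrm{pt}$ and exterior products of divisors. So its restriction to $X\times X$ is a multiple of $K_X\times K_X$. By the excess intersection formula, this restriction is also $\Delta_*(X|_X)$, a nonzero multiple of $\Delta_*K_X$. We conclude by segment \ref{diag} and lemma \ref{moduli}(3).
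\end{proof}

\begin{sprop}
\label{ex2}
Let $n\ge2$ and $g>2(n-1)^2$. There is a curve $X$ with $2g+2n-5$ moduli, and a class $z$ of degree one, such that $z^{\times n}$ vanishes on $\Conf_n(X)$ but $z$ is not supported on fewer than $n$ points.
\end{sprop}

\begin{proof}
Let $f:X\to\PP^1$ be a simply branched cover of degree $n$ with algebraically independent branch points. Its monodromy group is the symmetric group, so $\CC(X)/\CC(f)$ has no intermediate fields. By the Castelnuovo--Severi inequality, every function of degree at most $2n-1$ on $X$ lies in $\CC(f)$. In particular the pencil of degree $n$ is unique, and $\md(X)=2g+2n-5$.

Fix distinct nonzero rational numbers $c_1,\dots,c_n$ with sum $1$. For an unramified fiber $\{x_1,\dots,x_n\}$, put $z=\sum c_ix_i$. On $\Conf_n(X)$, the cycle $z^{\times n}$ is a multiple of the pullback of the point $\sum x_i$ of $\Sym^nX$. This point lies on a rational curve which meets the discriminant, so $z^{\times n}$ vanishes on $\Conf_n(X)$.

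Suppose every such $z$ is supported on fewer than $n$ points. By countability, there are rational numbers $d_1,\dots,d_{n-1}$, and an irreducible curve of tuples $(x_i,y_j)$ dominating $\PP^1$, along which
\[
\tag{*}
\sum c_ix_i=\sum d_jy_j \quad\text{in }\CH_0(X).
\]
We merge any $y_j$ which coincide identically, and discard those with $d_j=0$. Let $d_i'$ be the coefficient of $x_i$ on the right.

Differentiating (*) at a general point gives tangent vectors, at no more than $2n-1$ points, whose sum pairs to zero with every holomorphic form. They are therefore the principal parts of a function with simple poles. This function lies in $\CC(f)$, so its poles form a union of unramified fibers. The only fiber available is $\{x_i\}$. It follows that $c_i-d_i'$ is a number $e$ independent of $i$.

Since the $c_i$ are distinct, at most one $d'_i$ vanishes. Since there are at most $n-1$ points $y_j$, exactly one $d_i'$ vanishes, and every $y_j$ is among the $x_i$. Comparing degrees in (*) now gives $e=0$. Hence some $c_i$ is zero, a contradiction.
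\end{proof}

%%%%%%%%%%%%%%%%%%%%
\section{The residue pairing}
%%%%%%%%%%%%%%%%%%%%

\segment{marked}{Definition}
A \emph{marked family} consists of a smooth connected complex algebraic variety $B$, a smooth projective family $\pi:\Xx\to B$ of curves of genus $g$ whose Kodaira--Spencer map is injective at every point, and a finite set $\Ss$ of disjoint sections. Marked families are preserved by \'etale base change and by restriction to smooth subvarieties.

When a point $b\in B$ is understood, we write $X$ for the fiber, $K$ for its canonical bundle, and
\[
T=T_bB,\qquad W=H^0(X,K),\qquad S=\sum_{s\in\Ss}s(b).
\]
We often write $s$ for $s(b)$. A \emph{lift} of $t\in T$ is a section of $T_\Xx|_X$, possibly local or meromorphic, which projects to $t$. Two lifts differ by a vector field on $X$.

\segment{pairing}{}
Given $t\in T$, choose a rational lift $\hat t$. For each $P\in X$ choose a holomorphic lift $t_P$ near $P$, subject to $t_P(P)=ds(t)$ when $P=s(b)$. Put $r_P=\hat t-t_P$. For $q\in H^0(X,K^2(S))$ we define
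\[
\langle t,q\rangle=\sum_{P\in X}\Res_P(r_P\,q).
\]
This does not depend on the $t_P$, and by the residue theorem it does not depend on $\hat t$. It is unchanged if $\Ss$ is enlarged.

On $H^0(X,K^2)$ it is, up to sign, the Serre pairing with the Kodaira--Spencer class of $t$. Hence $H^0(X,K^2)\to T^\vee$ is surjective. We denote its kernel by $N$, so that
\[
\dim N=3g-3-\dim B.
\]

\segment{gm}{}
Let $\Hh$ be the algebraic vector bundle on $B$ with fibers $H^1(X\setminus S,\CC)$, with its Gauss--Manin connection $\nabla$. Poincar\'e duality gives a flat pairing $(\;,\;)$ between $\Hh$ and the bundle with fibers $H^1(X,S;\CC)$. The latter contains $W$, by integration along relative cycles.

We recall the classical formula for this pairing. Let $\beta$ be a rational $1$-form on $X$ with no residues outside $S$. Near each point $P$, with local coordinate $w$, write $\beta=c_P\,dw/w+dA_P$ with $A_P$ meromorphic. After rescaling the pairing by a constant, we have
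\[
\tag{*}
([\beta],\om)=\sum_P\Res_P(A_P\,\om)\qquad(\om\in W).
\]
The annihilator of $W$ is the space $H^0(X,K(S))$ of logarithmic forms.

The next proposition is a form of Rauch's variational formula.

\begin{sprop}
\label{rauch}
Let $\al$ be a relative meromorphic $1$-form over a neighborhood of $b$, with a pole of order at most $e_s$ along each $s\in\Ss$ and no other poles. Let $\om\in W$ vanish to order at least $e_s-1$ at each $s$. Then for all $t\in T$,
\[
(\nabla_t[\al],\om)=\langle t,\al\,\om\rangle .
\]
\end{sprop}

\begin{proof}
For a lift $\xi$ of $t$, let $L_\xi\al$ be the Lie derivative, a $1$-form on $X$. If $\al=h\,dw$ and $\xi=\partial_t+r\,\partial_w$ in local coordinates, then
\[
L_\xi\al=\big(\partial_th+\partial_w(rh)\big)\,dw .
\]
The periods of $L_{\hat t}\al$ are the derivatives of the periods of $\al$, so it represents $\nabla_t[\al]$. Near $P$ we have
\[
L_{\hat t}\al=L_{t_P}\al+d(r_P\al).
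\]
If $P\notin S$, the first term is holomorphic. If $P=s$, it has a pole of order at most $e_s$, because $t_P$ is tangent to $s$. The meromorphic part of its primitive then has a pole of order at most $e_s-1$. In both cases the first term contributes nothing to \ref{gm}(*). The second term contributes $\Res_P(r_P\al\,\om)$.
\end{proof}

\segment{hopf}{}
We will use Hopf's lemma: if $A$ and $A'$ are nonzero finite dimensional spaces of rational $1$-forms on $X$, then the span of their products satisfies
\[
\dim (A\cdot A')\ge \dim A+\dim A'-1.
\]
This follows by counting orders of vanishing at a point.

%%%%%%%%%%%%%%%%%%%%
\section{From zero-cycles to differentials}
%%%%%%%%%%%%%%%%%%%%

\segment{hyp}{}
Fix $n\ge2$, a marked family with
\[
\dim B=2g+2n-3,
\]
and a relative zero-cycle $z=\sum_{s\in\Ss}m_s\,s$ with $m_s\in\QQ$. Some of the $m_s$ may vanish. We assume that $z^{\times n}$ is equal, in $\CH^n(\Xx\times_B\dots\times_B\Xx)$, to a linear combination of sections $(s_1,\dots,s_n)$ in which the $s_i\in\Ss$ are not all distinct.

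We have $\dim N=g-2n$. By lemma \ref{moduli}(1), after shrinking $B$ we may assume that every fiber has gonality greater than $n$.

\begin{sthm}[Interpolation]
\label{interp}
In the situation of segment \ref{hyp}, let $b\in B$. Then there are an effective divisor $E$ on $X$ of degree less than $n$, a subspace $U\subset H^0(X,K(-E))$ of dimension $g-n+1$, and a rational $1$-form $\thet$, with the following properties. Write $S'$ for the part of $S$ outside the support of $E$. Then
\begin{enumerate}
\item $\thet\in H^0(X,K(E+S'))$, and $\Res_s\thet=m_s$ for $s\in S'$;
\item $\langle t,\thet\,\om\rangle=0$ for all $t\in T$ and $\om\in U$.
\end{enumerate}
\end{sthm}

We need two lemmas. The first is the infinitesimal form of Mumford's theorem, due to Voisin \cite{Voisin94}. We recall the argument.

\begin{slm}
\label{mumford}
Let $\Yy\to B'$ be a smooth projective morphism with connected fibers of dimension $n$, over a smooth variety of dimension $n$. Let $\sum c_\sigma\sigma$ be a combination of sections which vanishes in $\CH^n(\Yy)$. Let $Y$ be the fiber over $b$, and let $\Theta\in H^0(Y,\Om^n_\Yy|_Y)$. Then
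\[
\sum c_\sigma\,\sigma^*\Theta=0\quad\text{in }\textstyle\bigwedge^n(T_bB')^\vee .
\]
\end{slm}

\begin{proof}
Take the cycle class in $H^n(\Yy,\Om^n_\Yy)$, restrict it to $H^n(Y,\Om^n_\Yy|_Y)$, and multiply by $\Theta$. The result lies in
\[
H^n(Y,\Om^{2n}_\Yy|_Y)=\textstyle\bigwedge^n(T_bB')^\vee .
\]
If $f_1,\dots,f_n$ are local equations for a section $\sigma$, then its class is the image of the local cohomology class $df_1\wedge\dots\wedge df_n/(f_1\cdots f_n)$. The $f_i$ restrict to coordinates on $Y$, so the residue of the product with $\Theta$ is $\sigma^*\Theta$, up to a sign depending only on $n$.
\end{proof}

The second is an elementary statement of the kind familiar from the study of defective scrolls.

\begin{slm}
\label{defect}
Let $V$ be a space of rational sections of a vector bundle of rank two on $X$, with $\dim V=2r$. Suppose that for general $p_1,\dots,p_r\in X$, some nonzero element of $V$ vanishes at all the $p_i$. Then there is a line $\ell$ in the generic fiber of the bundle such that $\dim_\CC (V\cap\ell)\ge r+1$.
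\end{slm}

\begin{proof}
Let $V(p_1,\dots,p_j)$ be the subspace vanishing at $p_1,\dots,p_j$, and let $d_j$ be its dimension for general points. Then $d_j-d_{j+1}$ is the dimension of its span over $\CC(X)$. We have $d_0=2r$ and $d_r>0$. So there is a least $j<r$ with $d_j-d_{j+1}\le1$, and for this $j$ we have $d_j=2r-2j$. Thus $V(p_1,\dots,p_j)$ spans a line over $\CC(X)$.

The space $V(p_1,\dots,p_{j+1})$ is nonzero, and lies in both $V(p_1,\dots,p_j)$ and $V(p_2,\dots,p_{j+1})$. These two spaces therefore span the same line. Exchanging the points one at a time, we find that this line $\ell$ is the same for all general $j$-tuples.

Put $V'=V\cap\ell$. Then $V'(p_1,\dots,p_j)=V(p_1,\dots,p_j)\ne0$. A general point imposes exactly one condition on a nonzero subspace of $V'$. Hence
\[
\dim V'=d_j+j=2r-j\ge r+1. \qedhere
\]
\end{proof}

\segment{pfinterp}{Proof of the interpolation theorem}

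\ssegment{defV}{}
For $q\in H^0(X,K^2(S))$ and $s\in S$, let $\res_sq\in (T_sX)^\vee$ be the covector $v\mapsto\Res_s(vq)$. Define
\[
V=\big\{(\om,q)\in W\oplus H^0(X,K^2(S))\ :\ \langle T,q\rangle=0,\ \ \res_sq=m_s\,\om(s)\text{ for all }s\big\}.
\]
Since $H^1(X,K^2)=0$, the covectors $\res_sq$ may be prescribed arbitrarily. By segment \ref{pairing}, we may then arrange that $\langle T,q\rangle=0$ by adding a holomorphic quadratic differential. So there is an exact sequence
\[
0\to N\to V\to W\to 0,
\]
and $\dim V=2(g-n)$. We regard $V$ as a space of rational sections of $K\oplus K^2$.

\ssegment{schiffer}{}
Let $F$ be a general effective divisor of degree $g-n$. It is reduced and disjoint from $S$, the space $H^0(X,K(-F))$ has dimension $n$, and $N$ injects into $H^0(K^2|_F)$.

Let $T_F\subset T$ consist of those $t$ which have a rational lift $\tilde t$ with at most simple poles on $F$ and no other poles. This lift is unique, because $H^0(X,T_X(F))=0$. Its principal part $\tau(t)$ lies in $H^0(T_X(F)|_F)$, which is dual to $H^0(K^2|_F)$ by the sum of residues.

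We claim that $\tau$ identifies $T_F$ with the annihilator of $N$. For holomorphic $q$ we have $\langle t,q\rangle=\tau(t)(q)$. So $\tau$ is injective and its image annihilates $N$. Conversely, let $\tau_0$ annihilate $N$. Then the functional $\tau_0$ on $H^0(X,K^2)$ equals $\langle t,\cdot\rangle$ for some $t\in T$. By Serre duality, the principal parts $(r_P)_P$ differ from $\tau_0$ by those of a rational vector field. Subtracting this field from $\hat t$ shows that $t\in T_F$ and $\tau(t)=\tau_0$.

In particular, $\dim T_F=(g-n)-(g-2n)=n$.

\ssegment{liftforms}{}
Choose a smooth subvariety $B'\subset B$ through $b$ with tangent space $T_F$, and let $\Xx'$ be the restricted family. For $\om\in H^0(X,K(-F))$, let $\tilde\om$ be the section of $\Om^1_{\Xx'}|_X$ which agrees with $\om$ on vertical vectors and kills the lifts $\tilde t$. It is regular along $F$, since the poles of $\tilde t$ are simple and vertical, and $\om$ vanishes there.

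For $s\in\Ss$ define
\[
v_s:T_F\to T_sX,\qquad v_s(t)=ds(t)-\tilde t(s).
\]
Then $s^*\tilde\om=\om\circ v_s$. Since $T_sX$ is a line, for fixed $s$ the linear forms $s^*\tilde\om$ are all proportional.

Let $\om_1,\dots,\om_n$ be a basis of $H^0(X,K(-F))$. We apply lemma \ref{mumford} to the $n$th fiber power of $\Xx'$, to the relation assumed in segment \ref{hyp}, and to
\[
\Theta=\mathrm{pr}_1^*\tilde\om_1\wedge\dots\wedge\mathrm{pr}_n^*\tilde\om_n .
\]
By the proportionality just noted, sections with a repeated coordinate contribute zero. What remains is
\[
\Big(\sum_s m_s\,s^*\tilde\om_1\Big)\wedge\dots\wedge\Big(\sum_s m_s\,s^*\tilde\om_n\Big)=0 .
\]
So there is a nonzero $\om\in H^0(X,K(-F))$ with $\sum m_s\,\om\circ v_s=0$.

Choose $q$ with $(\om,q)\in V$. For $t\in T_F$ we compute $\langle t,q\rangle$ using the lift $\tilde t$, for which $r_s(s)=-v_s(t)$. This gives
\[
0=\langle t,q\rangle=\tau(t)(q)-\sum_s m_s\,\om(v_s(t))=\tau(t)(q).
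\]
By segment \ref{schiffer}, $q$ agrees on $F$ with an element of $N$. Subtracting that element, we obtain a nonzero element of $V$ which vanishes on $F$.

\ssegment{graph}{}
Lemma \ref{defect} now provides a line $\ell$ with $\dim(V\cap\ell)\ge g-n+1$. This exceeds $\dim N$, so $\ell$ is not the summand $K^2$. Hence $\ell$ is the graph of multiplication by a rational $1$-form $\thet$. In particular $V\cap\ell$ injects into $W$. Let $U$ be a subspace of its image of dimension $g-n+1$. Then
\[
(\om,\thet\,\om)\in V\quad\text{for all }\om\in U,
\]
which gives (2).

Let $E$ be the base divisor of $U$. If $E$ contained a divisor $E'$ of degree $n$, Riemann--Roch would give
\[
h^0(E')\ge (n+1-g)+(g-n+1)=2,
\]
contrary to our assumption on the gonality. So $\deg E<n$.

Finally, let $P\in X$, and choose $\om\in U$ of least order at $P$. If $P$ is not in the support of $E$, then $\om(P)\ne0$. So $\thet$ is regular at $P$ if $P\notin S$, and has at most a simple pole with residue $m_s$ if $P=s$. If $P$ is in the support of $E$, then $\om(P)=0$, so $\thet\,\om$ is regular at $P$ by the definition of $V$. The pole of $\thet$ at $P$ is therefore bounded by $E$. This proves (1), and theorem \ref{interp}.

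%%%%%%%%%%%%%%%%%%%%
\section{Variation of the periods}
%%%%%%%%%%%%%%%%%%%%

\segment{spread}{}
We remain in the situation of segment \ref{hyp}. The quadruples $(b,E,U,\thet)$ which satisfy the conclusion of theorem \ref{interp} form a constructible subset of a scheme of finite type over $B$, and this subset surjects onto $B$. So after a dominant \'etale base change, we may assume that $E$, $U$ and $\thet$ are given algebraically over all of $B$.

After a further such base change, we may write $E=\sum e_j\,y_j$, where the $y_j$ are disjoint sections, fewer than $n$ in number, each equal to or disjoint from each member of $\Ss$. We add the $y_j$ to $\Ss$. Then $[\thet]$ is an algebraic section of $\Hh$, and we set
\[
\Xi=\nabla[\thet]\ \in\ H^0(B,\Om^1_B\otimes\Hh).
\]

\begin{sthm}[Rank]
\label{rank}
At every point of $B$, the linear map $t\mapsto\Xi_t$ has rank less than $n$.
\end{sthm}

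\begin{proof}
Let $\om$ be a local holomorphic section of the bundle $U$. By proposition \ref{rauch} and theorem \ref{interp}(2), the $1$-form $(\Xi,\om)$ on $B$ vanishes identically. Taking its exterior derivative and using $\nabla\Xi=0$, we find
\[
\tag{*}
(\Xi_t,\nabla_{t'}\om)=(\Xi_{t'},\nabla_t\om)\qquad(t,t'\in T).
\]

Fix $b$, and let $T_1$ be the space of $t\in T$ with $(\Xi_t,W)=0$. Every $\Xi_t$ annihilates $U$, which has codimension $n-1$ in $W$. So $T_1$ has codimension at most $n-1$, and
\[
\dim T_1\ge 2g+n-2 .
\]
It suffices to show that $A=\Xi(T_1)$ is zero. Suppose it has dimension $a>0$, and let $T_0\subset T_1$ be the kernel of $\Xi$.

By segment \ref{gm}, $A$ consists of logarithmic forms. The residues of $\thet$ outside $E$ are constant, so these forms have poles only at the $y_j$. Since $U$ vanishes there,
\[
A\cdot U\subset H^0(X,K^2).
\]
Let $t\in T_0$, $\al\in A$ and $\om\in U$. Extend $\om$ to a local section of $U$, and $\al$ to a local family of logarithmic forms. Then $(\al,\om)$ vanishes identically. Proposition \ref{rauch} and (*) give
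\[
\langle t,\al\,\om\rangle=(\nabla_t[\al],\om)=-(\al,\nabla_t\om)=0 .
\]
Thus $T_0$, which embeds in $H^0(X,K^2)^\vee$, annihilates $A\cdot U$. By Hopf's lemma,
\[
2g+n-2-a\ \le\ \dim T_0\ \le\ (3g-3)-(a+g-n)\ =\ 2g+n-3-a ,
\]
a contradiction.
\end{proof}

%%%%%%%%%%%%%%%%%%%%
\section{Monodromy along a leaf}
%%%%%%%%%%%%%%%%%%%%

\segment{deligne}{}
We use the following results of Deligne, for a marked family over $B$. The monodromy representation on $H=H^1(X,\CC)$ is semisimple, and the identity component of its Zariski closure is a semisimple group \cite[4.2.6, 4.2.9]{HodgeII}. The Hodge components of a flat endomorphism of $H$ are flat \cite[4.1.2]{HodgeII}. The connection on $\Hh$ has regular singularities, so global flat sections of its tensor constructions are algebraic \cite{DeligneODE}.

The next lemma is a variant of the bound of Ciliberto, van der Geer and Teixidor \cite{CGT} for Jacobians with extra endomorphisms.

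\begin{slm}
\label{irred}
For a marked family with $\dim B\ge 2g-1$, the monodromy representation on $H=H^1(X,\CC)$ is irreducible.
\end{slm}

\begin{proof}
If not, there is a flat endomorphism $\phi$ which is not a scalar, and we may take it of pure Hodge type. We may even take it of type $(0,0)$. Indeed, let $\phi^\dagger$ be the adjoint for the flat Hermitian form $i\int\al\wedge\bar\beta$. If $\phi$ has type $(-1,1)$ or $(1,-1)$, then $\phi^\dagger\phi$ is flat of type $(0,0)$. It is nonzero on one Hodge component of $H$ and zero on the other.

An eigenspace $H'$ of $\phi$ is then a proper nonzero flat subspace which is the sum of its Hodge components. Put $a=\dim H'^{1,0}$ and $a'=\dim H'^{0,1}$. Replacing $H'$ by its complex conjugate if necessary, we have $a\ge a'$. Hence $a\ge1$ and $a'\le g-1$.

Let $W'=H'^{1,0}$, and let $W''\subset W$ be the subspace orthogonal to $H'$ under cup product. It has dimension $g-a'$. The derivative of a section of $W'$ lies in $H'$, so proposition \ref{rauch} gives $\langle T,W'\cdot W''\rangle=0$. By Hopf's lemma, $\dim(W'\cdot W'')\ge g-1$. Hence $\dim T\le 2g-2$.
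\end{proof}

The following is a special case of the Ax--Schanuel theorem for principal connections \cite{BCFN}. We include its proof, which follows that paper and goes back to Ax \cite{Ax}.

\begin{slm}
\label{ax}
Let $Y$ be a smooth connected complex variety, and let $\Hh'$ be an algebraic flat bundle on $Y$ with regular singularities. Assume that the Zariski closure $G$ of its monodromy is connected and equal to its commutator subgroup. Let $\sigma$ be an algebraic section of $\Hh'$. Let $\Ll\subset Y$ be a connected locally closed complex submanifold which is Zariski dense, and along which $\sigma$ is flat. Then for $y\in\Ll$,
\[
\dim\big(G\cdot \sigma(y)\big)\le\dim Y-\dim\Ll .
\]
\end{slm}

\begin{proof}
Since $G$ has no characters, it is the stabilizer of a vector in a tensor construction on $\Hh'_y$. This vector extends to a flat algebraic section over $Y$. So the isomorphisms $p:\Hh'_y\to\Hh'_{y'}$ which respect it form an algebraic principal $G$-bundle $P\to Y$. The connection form $\Om=p^{-1}\nabla p$ is an algebraic $1$-form on $P$ with values in $\mathfrak g=\operatorname{Lie}G$, and it satisfies
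\[
\tag{*}
d\Om+\tfrac12[\Om,\Om]=0 .
\]

Shrink $\Ll$ to a ball around $y$, lift it horizontally to $\tilde\Ll\subset P$ through the identity, and let $Z$ be the Zariski closure of $\tilde\Ll$. Then $Z$ is irreducible and dominates $Y$. The algebraic function $p\mapsto p^{-1}\sigma$ is constant on $\tilde\Ll$, hence on $Z$. Therefore
\[
\dim Z\le\dim Y+\dim G-\dim\big(G\cdot\sigma(y)\big).
\]

Let $Z^\circ\subset Z$ be a smooth dense open subset on which $\Om|_Z$ has constant rank. If $\xi$ is a local vector field on $Z^\circ$ with $\Om(\xi)=0$, then (*) shows that its flow preserves $\Om|_{Z^\circ}$. Consequently, the algebraic map $p\mapsto\Om(T_pZ)$ from $Z^\circ$ to a Grassmannian has zero derivative along $\ker\Om$. It is thus locally constant on $\tilde\Ll\cap Z^\circ$, and by Zariski density it is constant. Call its value $\mathfrak h$. By (*), $\mathfrak h$ is a Lie subalgebra of $\mathfrak g$.

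The monodromy along the image of a loop in $Z^\circ$ is obtained by integrating $\Om$ along that loop. So it lies in the connected Lie subgroup with Lie algebra $\mathfrak h$. Since $Z^\circ\to Y$ is dominant, the image of $\pi_1(Z^\circ)$ has finite index in $\pi_1(Y)$. This Lie subgroup is therefore Zariski dense in $G$. By Chevalley's theorem \cite[Corollary 7.9]{Borel}, $[\mathfrak g,\mathfrak g]=[\mathfrak h,\mathfrak h]$, and so $\mathfrak h=\mathfrak g$.

Thus $\Om$ is surjective on the tangent spaces of $Z^\circ$, and it kills the tangent spaces of $\tilde\Ll$. Hence $\dim Z\ge\dim\Ll+\dim G$, and the lemma follows.
\end{proof}

\begin{sthm}[Vanishing of the residue divisor]
\label{residue}
Consider a marked family over $B$, and an algebraic relative $1$-form $\thet$ with poles along $\Ss$. Suppose that $\nabla[\thet]$ has constant rank $\rho$, where
\[
\rho<2g\qquad\text{and}\qquad\dim B-\rho\ge 2g-1 .
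\]
Then for every $b\in B$, the divisor $D=\sum_s(\Res_s\thet_b)\,s$ is zero in $\Pic(X)\otimes\CC$.
\end{sthm}

\begin{proof}
We may assume $D\neq0$. In a flat trivialization of $\Hh$ near $b$, the section $[\thet]$ is a holomorphic map of constant rank $\rho$. Let $\Ll$ be a connected neighborhood of $b$ in its fiber, and let $\bar Y\subset B$ be the Zariski closure of $\Ll$. The residues of $\thet$ are regular functions on $B$ which are constant on $\Ll$, hence on $\bar Y$.

Over the smooth locus of $\bar Y$, the class $[\thet]$ is thus a section of the flat subbundle $\Hh'\subset\Hh$ of classes whose residue is a multiple of $D$. The fiber of $\Hh'$ is an extension of the trivial representation by $H=H^1(X,\CC)$. Let $Y$ be a connected finite \'etale cover of this smooth locus on which the Zariski closure $G$ of the monodromy of $\Hh'$ is connected. A small open piece of $\Ll$ lifts to a Zariski dense submanifold of $Y$, of codimension at most $\rho$.

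The image $G_0$ of $G$ in $\operatorname{GL}(H)$ is semisimple. It acts irreducibly by lemma \ref{irred}, since $\dim Y\ge2g-1$. The kernel of $G\to G_0$ is a $G_0$-stable subspace of $H$, acting by translations, so it is $0$ or $H$. If it were $H$, then $G$ would equal its commutator subgroup, and the orbit of $[\thet]$ would have dimension $2g>\rho$. This is excluded by lemma \ref{ax}. So $G\cong G_0$ is semisimple, and it fixes a class with residue $D$.

The invariants of $\pi_1(Y)$ in $H^1(X\setminus S,\CC)$ are spanned by those in $H^1(X\setminus S,2\pi i\ZZ)$. Hence $D$ is a complex linear combination of integral divisors $D'$, each of which is the residue of an invariant integral class. By Kummer theory, the $m$th roots of $\Oo(D')$ correspond to the classes in $H^1(X\setminus S,\mu_m)$ with residue $D'$ modulo $m$, compatibly with monodromy. So $\Oo(D')$ is divisible by every $m$ in the group of $\CC(Y)$-points of the Jacobian.

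This Jacobian has no constant part, because $H$ has no invariants. By the Lang--N\'eron theorem \cite{LN}, its group of $\CC(Y)$-points is finitely generated. So $\Oo(D')$ is trivial over the generic point of $Y$. Triviality on a fiber is a closed condition, so it holds over all of $\bar Y$, and in particular at $b$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%
\section{Supports and reconstruction}
%%%%%%%%%%%%%%%%%%%%

\segment{pfsupp}{Proof of the support theorem (\ref{supp})}

\ssegment{red}{}
Suppose that $z^{\times n}$ vanishes on $\Conf_n(X)$, so that it is rationally equivalent on $X^n$ to a cycle $\zeta$ supported on the diagonals. These data are defined over a countable algebraically closed field, which embeds in $\CC$. For fixed $M\ge1$ and $c_j\in\QQ$, the tuples $(y_j)$ for which $M(z-\sum c_jy_j)$ is a principal divisor form a closed subset of $X^{n-1}$. Its nonemptiness does not depend on the algebraically closed ground field. So we may assume $k=\CC$.

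Spread out $X$, the points occurring in $z$ and $\zeta$, and the rational equivalence, over a smooth variety over $\overline\QQ$ whose generic point gives the original data. Extend scalars to $\CC$, and let $b_0$ be the complex point with fiber $X$. By generic smoothness, the Kodaira--Spencer map at $b_0$ has rank $\md(X)$. We may therefore choose a smooth connected subvariety $B_0$ through $b_0$, of dimension $2g+2n-3$, over which we obtain a marked family.

\ssegment{assemble}{}
A dense open subset of $B_0$ is as in segment \ref{hyp}. Segment \ref{spread} provides a dominant \'etale map $B\to B_0$, sections $y_j$ fewer than $n$ in number, and a form $\thet$. After shrinking $B$, we may assume that $\nabla[\thet]$ has constant rank $\rho$. By theorem \ref{rank} we have $\rho\le n-1$. Since $2n\le g$, the hypotheses of theorem \ref{residue} hold.

The residue divisor of $\thet$ agrees with $z$ away from the $y_j$. So on every fiber, $z$ lies in the span of the $y_j$ in $\Pic\otimes\,\CC$, hence also in $\Pic\otimes\,\QQ$. Thus $B$ is covered by the countably many closed subsets on which a relation
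\[
\tag{*}
M\Big(z-\sum c_j\,y_j\Big)\sim0\qquad(M\ge1,\ c_j\in\QQ)
\]
holds, and one of these subsets is all of $B$.

Fix the corresponding $M$ and $c_j$. The set of $b\in B_0$ for which (*) holds for some points $y_j$ of the fiber is closed, by properness. It is dense, so it contains $b_0$. This proves theorem \ref{supp}.

\begin{sthm}[Reconstruction]
\label{rec}
Let $k$ be a field of characteristic zero, and let $X$ be a smooth projective geometrically connected curve of genus $g$ over $k$ with $\md(X)>2g$. Then for every smooth projective variety $Y$ over $k$, the map
\[
\Hom_k(Y,X)\longrightarrow\Hom_{\mathrm{alg}}\big(h(X),h(Y)\big),\qquad f\mapsto f^*,
\]
is bijective.
\end{sthm}

\begin{proof}
We start with $Y=\Spec k$. Let $z$ be group-like. By theorem \ref{supp} with $n=2$, over $\bar k$ it is a multiple of the class of a point $y$, and the multiple is $1$ by degree. By lemma \ref{moduli}(2), the point $y$ is unique. So it is fixed by the Galois group and lies in $X(k)$. Since $\CH_0(X)\to\CH_0(X_{\bar k})$ is injective, $z=[y]$.

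In general we may assume $Y$ connected. A morphism $h(X)\to h(Y)$ is a class $\phi\in\CH^1(X\times Y)$. It preserves units if it has degree one over $Y$, and it preserves products if
\[
\tag{*}
(\Delta\times\mathrm{id})_*\phi=\mathrm{pr}_{13}^*\phi\cdot\mathrm{pr}_{23}^*\phi\quad\text{in }\CH^2(X\times X\times Y).
\]
The generic fiber of such a class is group-like over $k(Y)$. By the first case, it is the class of a unique point of $X(k(Y))$. Since $Y$ is smooth and $g>0$, this point extends to a morphism $f:Y\to X$. This already proves injectivity.

Let $\Gamma$ be the graph of $f$. By localization, $\phi=\Gamma+\mathrm{pr}_Y^*D$ for some $D\in\CH^1(Y)$. Since $\Gamma$ also satisfies (*), we obtain
\[
\Delta_{12}\cdot D=(\Gamma_{13}+\Gamma_{23})\cdot D+D^2 .
\]
Intersecting with $\Delta_{12}$ and pushing forward to $Y$ gives $(2-2g)D=2D$. So $D=0$ and $\phi=f^*$.
\end{proof}

\segment{conseq}{}
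Theorem \ref{recprelim} is the case $Y=\Spec k$. Since the tensor product is the coproduct of commutative algebras, theorem \ref{rec} remains true when $X$ is a finite product of curves, each of which has more than twice as many moduli as its genus. In particular, $h$ is a fully faithful contravariant functor from such products to commutative algebras in Chow motives.

\segment{aug}{Remark}
Let $\Aug(X/k)$ be the set of homotopy classes of augmentations of the motivic cochain algebra of $X$, as in \cite{BDC}. An augmentation induces an algebra homomorphism $h(X)\to\one$ in the homotopy category. So when $\md(X)>2g$, the map $X(k)\to\Aug(X/k)$ has a canonical retraction, and $X$ has a rational point if and only if its cochain algebra has an augmentation. We do not claim that the retraction is injective, since it forgets the higher homotopies.

\segment{pfpont}{Proof of corollary \ref{pont}}
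For $a\in J$, let $z_a\in\CH_0(X)$ be the corresponding class of degree zero. The product of the $n$ pullbacks of a Poincar\'e class to $J\times X^n$ is a correspondence which sends $\{a\}$ to $z_a^{\times n}$. It therefore sends
\[
(\{\xi\}-\{0\})^{*n}=\sum_{j=0}^n(-1)^{n-j}\binom nj\{j\xi\}
\]
to $n!\,z_\xi^{\times n}$, and theorem \ref{supp} applies. For $n=2$, a class of degree zero supported on one point is zero, so $\xi$ is torsion.

\segment{last}{}
Finally, suppose $\md(X)\ge2g+2n-3$. By lemma \ref{moduli}(3), the class $K_X$ is not supported on fewer than $n$ points. So $K_X^{\times n}$ is not rationally equivalent to any cycle on the diagonals of $X^n$. For $n=2$ and $X$ very general of genus at least $4$, this is the theorem of Green and Griffiths.

\begin{thebibliography}{99}

\bibitem{Ax}
J.~Ax.
\newblock On Schanuel's conjectures.
\newblock {\em Ann. of Math. (2)}, 93:252--268, 1971.

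\bibitem{BCGGM}
M.~Bainbridge, D.~Chen, Q.~Gendron, S.~Grushevsky, and M.~M\"oller.
\newblock Strata of $k$-differentials.
\newblock {\em Algebr. Geom.}, 6:196--233, 2019.

\bibitem{BDC}
L.~A. Betts and I.~Dan-Cohen.
\newblock A motivic Weil height machine for curves.
\newblock arXiv:2512.05284.

\bibitem{BCFN}
D.~Bl\'azquez-Sanz, G.~Casale, J.~Freitag, and J.~Nagloo.
\newblock A differential approach to Ax--Schanuel, I.
\newblock arXiv:2102.03384.

\bibitem{Borel}
A.~Borel.
\newblock {\em Linear algebraic groups}.
\newblock Second edition, Springer, 1991.

\bibitem{CGT}
C.~Ciliberto, G.~van der Geer, and M.~Teixidor i Bigas.
\newblock On the number of parameters of curves whose Jacobians possess nontrivial endomorphisms.
\newblock {\em J. Algebraic Geom.}, 1:215--229, 1992.

\bibitem{CP}
A.~Collino and G.~P. Pirola.
\newblock The Griffiths infinitesimal invariant for a curve in its Jacobian.
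\newblock {\em Duke Math. J.}, 78:59--88, 1995.

\bibitem{DCS1}
I.~Dan-Cohen and T.~Schlank.
\newblock Rational motivic path spaces and Kim's relative unipotent section conjecture.
\newblock arXiv:1703.10776.

\bibitem{DCS2}
I.~Dan-Cohen and T.~Schlank.
\newblock Morphisms of rational motivic homotopy types.
\newblock arXiv:1811.06365.

\bibitem{DeligneODE}
P.~Deligne.
\newblock {\em \'Equations diff\'erentielles \`a points singuliers r\'eguliers}.
\newblock Lecture Notes in Math. 163, Springer, 1970.

\bibitem{HodgeII}
P.~Deligne.
\newblock Th\'eorie de Hodge, II.
\newblock {\em Publ. Math. IH\'ES}, 40:5--57, 1971.

\bibitem{GG}
M.~Green and P.~Griffiths.
\newblock An interesting $0$-cycle.
\newblock {\em Duke Math. J.}, 119:261--313, 2003.

\bibitem{Hain}
R.~Hain.
\newblock Rational points of universal curves.
\newblock {\em J. Amer. Math. Soc.}, 24:709--769, 2011.

\bibitem{Iwanari}
I.~Iwanari.
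\newblock Motivic rational homotopy type.
\newblock arXiv:1707.04070.

\bibitem{LN}
S.~Lang and A.~N\'eron.
\newblock Rational points of abelian varieties over function fields.
\newblock {\em Amer. J. Math.}, 81:95--118, 1959.

\bibitem{LW}
M.~Luo and T.~Watanabe.
\newblock The section conjecture for generic pointed curves.
\newblock arXiv:2610.24986.

\bibitem{Mumford}
D.~Mumford.
\newblock Rational equivalence of $0$-cycles on surfaces.
\newblock {\em J. Math. Kyoto Univ.}, 9:195--204, 1969.

\bibitem{Qiu}
C.~Qiu.
\newblock Faber--Pandharipande cycle, real multiplication and torsion points.
\newblock arXiv:2409.08989.

\bibitem{Voisin94}
C.~Voisin.
\newblock Variations de structure de Hodge et z\'ero-cycles sur les surfaces g\'en\'erales.
\newblock {\em Math. Ann.}, 299:77--103, 1994.

\bibitem{VoisinGon}
C.~Voisin.
\newblock Chow rings and gonality of general abelian varieties.
\newblock {\em Ann. H. Lebesgue}, 1:313--332, 2018.

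\bibitem{Yin}
Q.~Yin.
\newblock On a result of Green and Griffiths.
\newblock arXiv:1302.6378.

\bibitem{nfold}
{\em A nonvanishing zero-cycle on the $n$-fold product of a very general curve}.
\newblock Preprint, arXiv:2612.34303.

\end{thebibliography}

\end{document}
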